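\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\ii{\sqrt{-1}}
\newcommand\ddbar{\sqrt{-1}\partial\bar\partial}
\newcommand\ch{\mathrm{ch}}
\newcommand\hch{\widehat{\mathrm{ch}}}
\newcommand\sm{\mathrm{sm}}
\newcommand\sEnd{\mathcal{E}nd}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Orbifold Bogomolov-Gieseker inequalities]{Orbifold Bogomolov-Gieseker inequalities on compact complex varieties with klt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

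\begin{abstract}
Fu and Ou characterized the stable reflexive sheaves with vanishing orbifold Chern numbers on a compact K\"ahler variety with klt singularities. We remove the K\"ahler assumption. The orbifold Bogomolov-Gieseker inequality and the characterization of equality hold for semistable reflexive Higgs sheaves on any compact klt variety with an astheno-K\"ahler metric, or more generally with a Hodge-Riemann pair. In the K\"ahler case, we show that the hypotheses need only hold up to an error independent of the rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Slope stability constrains the Chern classes of a sheaf. If $\cF$ is a stable vector bundle of rank $r$ on a compact K\"ahler manifold $(Z,\omega)$ of dimension $n$, then its discriminant $\Delta(\cF)=2rc_2(\cF)-(r-1)c_1(\cF)^2$ satisfies $\Delta(\cF)\cdot\omega^{n-2}\ge0$, with equality exactly when $\cF$ is projectively unitary flat. The inequality goes back to Bogomolov \cite{Bog}. The full statement combines L\"ubke's inequality \cite{Lub} with the existence of Hermitian-Einstein metrics \cite{Don,UY}. It was extended to Higgs bundles by Simpson \cite{Sim}, and to reflexive sheaves by Bando-Siu \cite{BS}.

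On singular varieties one uses the orbifold classes $\hat c_i$, $\hch_2$ and $\hat\Delta$. Ou \cite{Ou} proved the inequality on compact K\"ahler varieties with quotient singularities in codimension $2$, and Fu-Ou obtained the following flatness criterion.

\begin{thm}[{\cite[Theorem 1.2]{FO}}]\label{thm:FO}
Let $\cF$ be a stable reflexive sheaf of degree zero on a compact K\"ahler klt variety $(Z,\omega)$. Then $\hat c_2(\cF)\cdot\omega^{n-2}=\hat c_1(\cF)^2\cdot\omega^{n-2}=0$ if and only if $(p^*\cF)^{**}$ is a unitary flat vector bundle for some finite quasi-\'etale cover $p\colon Z'\to Z$.
\end{thm}

The condition on the degree is not written in \cite{FO}, but it is needed, as $\cO(1,0)$ on $\mathbb P^1\times\mathbb P^1$ shows. Guenancia-P\u{a}un \cite{GP} treated the equality $\hat\Delta\cdot\omega^{n-2}=0$ for stable sheaves. Zhang-Zhang-Zhang \cite{ZZZ25,ZZZ26} extended both the inequality and the equality condition to semistable Higgs sheaves, polarized by $n-1$ K\"ahler classes.

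These results assume that $Z$ is K\"ahler. However, the Chern numbers above are defined for a Hermitian metric $\omega$ precisely when $\partial\bar\partial\omega^{n-2}=0$ (Remark \ref{rmk:pluriclosed}), that is, when $\omega$ is astheno-K\"ahler in the sense of \cite{JY}. We prove the criterion in this whole range.

In fact, we work with any \emph{Hodge-Riemann pair} $(\omega,\Omega)$. Here $\Omega$ is a $\partial\bar\partial$-closed $(n-2,n-2)$-form which satisfies the Hodge-Riemann relations on $\omega$-primitive $2$-forms, see Definition \ref{def:HR}. Examples are $(\omega,\omega^{n-2})$ for an astheno-K\"ahler metric $\omega$, and the pairs given by $n-1$ K\"ahler forms. Thus all compact klt surfaces are covered, as are their products with K\"ahler klt varieties.

Higgs fields are only required to be defined on the smooth locus. We call a reflexive Higgs sheaf on a normal variety $Z'$ \emph{harmonic} if, outside an analytic subset of codimension at least $2$, it has a metric whose Hitchin-Simpson connection is flat, with monodromy factoring through $\pi_1(Z')$. When the Higgs field is zero, this means a unitary flat vector bundle.

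\begin{thm}\label{thm:main}
Let $Z$ be a compact complex analytic variety of dimension $n\ge2$ with klt singularities, and let $(\omega,\Omega)$ be a Hodge-Riemann pair on $Z$. Let $(\cF,\theta)$ be an $\omega$-semistable reflexive Higgs sheaf. Then $\hat\Delta(\cF)\cdot\Omega\ge0$, and the following conditions are equivalent.
\begin{enumerate}
\item $\deg_\omega\cF=0$ and $\hch_2(\cF)\cdot\Omega=0$.
\item For some finite quasi-\'etale cover $p\colon Z'\to Z$, the sheaf $(p^*\cF)^{**}$ is locally free and has a filtration by Higgs subbundles with harmonic quotients.
\end{enumerate}
The cover can be chosen to depend only on $Z$, and the filtration can be chosen trivial if $(\cF,\theta)$ is stable. Moreover, $\hat\Delta(\cF)\cdot\Omega=0$ if and only if $\sEnd(\cF)$ satisfies $(2)$.
\end{thm}

For K\"ahler varieties we can weaken semistability and both equalities at once.

\begin{thm}\label{thm:gap}
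Let $(Z,\omega)$ be a compact K\"ahler klt variety of dimension $n\ge2$.
\begin{enumerate}
\item There is $\delta=\delta(Z,\omega)>0$ with the following property. Let $(\cF,\theta)$ be a reflexive Higgs sheaf of any rank, such that
\[
\deg_\omega\cF>-\delta,\qquad \hch_2(\cF)\cdot\omega^{n-2}>-\delta,
\]
and $\deg_\omega\cS<\delta$ for every $\theta$-invariant subsheaf $\cS\subseteq\cF$. Then $(\cF,\theta)$ is semistable and satisfies the conditions $(1)$ and $(2)$ of Theorem \ref{thm:main}.
\item The numbers $\hat\Delta(\cF)\cdot\omega^{n-2}$, for semistable reflexive Higgs sheaves of all ranks, form a closed discrete subset of $[0,+\infty)$.
\end{enumerate}
\end{thm}

This is of interest for irrational classes $[\omega]$, whose powers can take a dense set of values on integral homology. The remaining hypotheses cannot simply be dropped. Without the Hodge-Riemann relations the flatness criterion fails, even on a projective threefold with nodes. Theorem \ref{thm:gap} fails for astheno-K\"ahler metrics. See Section \ref{sec:examples}.

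Let us describe the proof. As in \cite{FO}, we pass to an orbifold modification $\rho\colon X\to Z$ and approximate $\rho^*\omega$ by orbifold metrics $\omega_\epsilon$. The main difficulty is that $\omega_\epsilon^{n-2}$ need not be $\partial\bar\partial$-closed, so that Chern numbers no longer compute the energy of the approximate solutions. We choose $\omega_\epsilon$ with uniformly bounded torsion, and show that the Bott-Chern forms of these solutions do not concentrate along the exceptional divisor. This yields a Chern-Weil formula with a nonnegative defect, valid for an arbitrary Hermitian metric (Theorem \ref{thm:HE}), from which both theorems follow. The $\mathcal C^0$ estimate follows the scheme of \cite{Sim,CGNPPW,FO}, but an elementary barrier replaces the geometric estimates of \cite{GPSS}.

For vector bundles on non-K\"ahler manifolds, the corresponding results rest on the theorem of Li-Yau \cite{LY}; see \cite{LNZ,PZZ,ZZ}, and \cite{ZZZ25} for the inequality on orbifolds. Hodge-Riemann conditions were used on manifolds in \cite{CW,PRT}. On singular non-K\"ahler varieties, Pan \cite{Pan} constructed Gauduchon metrics, and Hermitian-Einstein metrics when $\theta=0$, leaving the finiteness of the energy open. Barriers are also used to localize a $\mathcal C^0$ estimate in \cite{JL}. An energy gap for a fixed structure group on a manifold is proved in \cite{Fee}.

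Section \ref{sec:prelim} collects facts on Higgs sheaves and orbifold Chern classes. Section \ref{sec:metrics} contains the estimates on $\omega_\epsilon$, and Section \ref{sec:HE} those on Hermitian-Einstein metrics. The two theorems are proved in Section \ref{sec:equality}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $Z$ is a compact normal complex analytic variety of dimension $n\ge2$. An open subset $U=Z\setminus\Sigma$ is \emph{big} if $\Sigma$ is analytic of codimension at least $2$ and $U\subseteq Z_{\sm}$. We use the term klt as in \cite{FO}. Klt varieties are Cohen-Macaulay and have quotient singularities outside an analytic subset of codimension at least $3$. Their quasi-\'etale covers are again klt.

\subsection{Hodge-Riemann pairs}
Smooth forms and Hermitian metrics on $Z$ are, locally, restrictions of such objects under an embedding in some $\mathbb C^N$.

\begin{defn}\label{def:HR}
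A polarization is a Hermitian metric $\omega$ on $Z_{\sm}$ such that $\omega^{n-1}=\alpha_1\wedge\dots\wedge\alpha_{n-1}$ for some Hermitian metrics $\alpha_k$ on $Z$.

Let $\Omega$ be a smooth real $(n-2,n-2)$-form on $Z$ with $\partial\bar\partial\Omega=0$. We call $(\omega,\Omega)$ a Hodge-Riemann pair if there is $c>0$ such that, at every point of $Z_{\sm}$,
\begin{equation}\label{eq:HR}
-\gamma^2\wedge\Omega\ge c|\gamma|^2\omega^n,\qquad \sigma\wedge\bar\sigma\wedge\Omega\ge c|\sigma|^2\omega^n
\end{equation}
for all real $(1,1)$-forms $\gamma$ with $\gamma\wedge\omega^{n-1}=0$ and all $(2,0)$-forms $\sigma$.
\end{defn}

Every Hermitian metric on $Z$ is a polarization. The form $\Omega_0=\alpha_2\wedge\dots\wedge\alpha_{n-1}$ always satisfies \eqref{eq:HR}, by \cite{Tim}. By compactness, the constant depends only on $n$ and on mutual bounds for the $\alpha_k$.

The second inequality in \eqref{eq:HR} gives $\Omega\ge c'\alpha_1^{n-2}$ on the complex $(n-2)$-planes tangent to $Z_{\sm}$, for some $c'>0$. This persists on a resolution of $Z$, by continuity. Hence it holds on the smooth locus of every $(n-2)$-dimensional subvariety of $Z$, even one contained in the singular locus.

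\subsection{Higgs bundles}
Let $(E,\theta)$ be a Higgs bundle with a metric $h$, on a manifold or orbifold with a Hermitian metric $\omega$. We write $\Lambda$ for the trace with respect to $\omega$, and $\Delta_\omega=\Lambda\ddbar$. Following \cite{Sim}, we set
\[
D''=\bar\partial+\theta,\qquad D'_h=\partial_h+\theta^*_h,\qquad F_h=(D'_h+D'')^2,\qquad K_h=\Lambda\ii F_h.
\]
The connection $D'_h+D''$ is the Hitchin-Simpson connection. Let $T(h)$ be the $(2,2)$-part of $-\Tr(\ii F_h)^2$. If $\Theta_h$ is the Chern curvature, then
\[
T(h)=-\Tr(\ii\Theta_h)^2-2\partial\bar\partial\Tr(\theta\wedge\theta_h^*).
\]
Thus $T(h)$ is closed and represents $-8\pi^2\ch_2(E)$ in Bott-Chern cohomology.

If $\Omega$ is bounded and satisfies \eqref{eq:HR}, then expanding $\ii F_h$ in an orthonormal basis of Hermitian matrices gives L\"ubke's inequality
\begin{equation}\label{eq:Lubke}
T(h)\wedge\Omega\ge\big(C^{-1}|F_h|^2-C|K_h|^2\big)\,\omega^n,
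\end{equation}
with $C$ independent of $E$ and of its rank.

\begin{lemma}\label{lem:identities}
Let $h=\hat he^s$ and $h_t=\hat he^{ts}$ be metrics on $E$. Set
\[
\beta_t=\ii\Tr(D'_{h_t}s\wedge D''s)^{1,1},\qquad \beta=\int_0^1\beta_t\,dt.
\]
Then $\beta_t\ge0$, $\Lambda\beta_t=|D''s|^2_{h_t}$, and the following hold.
\begin{enumerate}
\item $\Tr\big(s\,\ii(F_h-F_{\hat h})\big)^{1,1}=\beta-\frac12\ddbar|s|^2$.
\item $T(h)-T(\hat h)=2\ddbar R$, where $R=\Tr(s\,\ii F_{\hat h})^{1,1}+\int_0^1(1-t)\beta_t\,dt$.
\item If $K_h=\lambda-\epsilon s$ with $\lambda\in\mathbb R$ and $\epsilon\ge0$, then $\Delta_\omega\sqrt{1+|s|^2}\ge-|K_{\hat h}-\lambda|$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the computations of \cite{Don,Sim}, and they do not use $d\omega=0$. The assertions on $\beta_t$ hold because $s$ is $h_t$-self-adjoint. We have $\frac d{dt}F_{h_t}=D''D'_{h_t}s$. Together with the Bianchi identities, this gives
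\begin{align*}
\tfrac d{dt}\Tr(s\,\ii F_{h_t})^{1,1}&=\beta_t-\tfrac12\ddbar|s|^2,\\
\tfrac d{dt}T(h_t)&=2\ddbar\Tr(s\,\ii F_{h_t})^{1,1}.
\end{align*}
Integrating in $t$ proves (1) and (2). Let $v=\sqrt{1+|s|^2}$. From $v\bar\partial v=\Tr(sD''s)$ we get $|\bar\partial v|^2\le\Lambda\beta$. By (1),
\[
v\Delta_\omega v=\tfrac12\Delta_\omega|s|^2-|\bar\partial v|^2\ge\epsilon|s|^2+\Tr\big(s(K_{\hat h}-\lambda)\big),
\]
which implies (3).
\end{proof}

We will use the perturbed equation of \cite{UY},
\begin{equation}\label{eq:perturbed}
K_h=\lambda-\epsilon s,\qquad h=\hat he^s.
\end{equation}
It satisfies the usual interior estimates. Namely, if $\omega,\omega^{-1},\hat h,\hat h^{-1},\theta,\lambda,\epsilon$ are bounded in $\mathcal C^\infty$ on a ball, then a bound on $|s|$ gives $\mathcal C^\infty$ bounds on a smaller ball. See \cite[Proposition 1]{BS} and, for Hermitian $\omega$, \cite[Sections 3 and 5]{ZZZ21}. The next lemma is also well known, see \cite{LY} and \cite[Section 3]{ZZZ25}.

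\begin{lemma}\label{lem:perturbed}
On a compact Hermitian orbifold, \eqref{eq:perturbed} has an orbifold smooth solution for all $\hat h$, $\lambda\in\mathbb R$ and $\epsilon>0$.
\end{lemma}

\begin{proof}
We apply the continuity method in $\hat h$. Any $h$ is a solution for $\hat h=h\exp(\epsilon^{-1}(K_h-\lambda))$. Lemma \ref{lem:identities}(1) and the maximum principle give $\epsilon|s|\le\sup|K_{\hat h}-\lambda|$, whence closedness.

The linearization $L$ at a solution is elliptic of index zero. For a variation $u=h^{-1}\dot h$, we have
\[
\Tr(uLu)=|D''u|_h^2-\tfrac12\Delta_\omega|u|_h^2+\epsilon\Tr(u\dot s).
\]
In an $\hat h$-unitary eigenbasis of $s$, the entries of $u$ are positive multiples of those of $\dot s$. So $\Tr(u\dot s)>0$ wherever $u\ne0$. By the maximum principle $L$ is injective, whence openness.
\end{proof}

\subsection{Models and orbifold Chern classes}
A \emph{Higgs sheaf} on $Z$ is a torsion-free coherent sheaf with a Higgs field on some big open subset. If the sheaf is reflexive, the field extends to $Z_{\sm}$.

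Orbifolds are effective, and we denote an orbifold and its quotient space by the same letter. Blowups of orbifolds are performed in the charts, using functorial resolution and principalization.

\begin{defn}
A model $(X,E)$ of a Higgs sheaf $(\cF,\theta)$ consists of a projective bimeromorphic morphism $\rho\colon X\to Z$ from a compact orbifold and an orbifold Higgs bundle $E$ on $X$, such that $(X,E)$ is isomorphic to $(Z,\cF,\theta)$ over a big open subset.

The model is strict if, outside an analytic subset $W\subseteq Z$ of codimension at least $3$, the charts of $X$ are quasi-\'etale charts of $Z$.
\end{defn}

In a strict model, $E$ is the reflexive pullback of $\cF$ on the charts over $Z\setminus W$. Since $\cF^{**}=(\rho_*E)^{**}$, the identification between any two models is meromorphic. A filtration of $\cF$ by saturated $\theta$-invariant subsheaves becomes, after blowing up a model, a filtration of $E$ by Higgs subbundles. These subbundles and their quotients are models of the corresponding sheaves.

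The following lemma is proved for K\"ahler varieties in \cite{ZZZ25}, also by means of spectral covers. Our argument for extending $1$-forms uses ideas from \cite{GKK}.

\begin{lemma}\label{lem:model}
If $Z$ has quotient singularities in codimension $2$, then every reflexive Higgs sheaf has a strict model.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{KO}, there is a projective modification $X\to Z$ with quotient singularities which is an isomorphism outside a subset $W$ of codimension at least $3$. We give $X$ its quasi-\'etale charts. After enlarging $W$ and blowing up over it, we obtain a strict model $(X,E)$ of $(\cF,0)$ in which $\rho^{-1}(W)$ is a normal crossing divisor. The field $\theta$ is meromorphic on $X$, and holomorphic over $Z\setminus W$.

The joint eigenvalues of $\theta$ are multivalued meromorphic $1$-forms. Each of them is a meromorphic form $\eta$ on a normal variety $\widetilde Z$ finite over $Z$. We resolve $\widetilde Z$ by blowups $Y\to\widetilde Z$, so that the preimage $D=\sum D_j$ of $W$ is an snc divisor, and so that $-A$ is relatively ample for some divisor $A\ge D$.

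We claim that $\eta$ is holomorphic on $Y$. This is true outside $D$, since the eigenvalues are locally bounded on the charts over $Z\setminus W$, and a meromorphic form is holomorphic if its pullback by a proper surjective generically finite map is.

Suppose that $P$ is a real divisor supported on $D$ with some positive coefficient. Let $t>0$ be minimal with $tA\ge P$. Some component $D_1$ of $P$, with positive coefficient, does not occur in $tA-P$. Let $\Gamma$ be a component of a general fibre of $D_1$ over its image in $Z$. It is a projective manifold of dimension at least $2$, and
\begin{equation}\label{eq:big}
-P|_\Gamma=-tA|_\Gamma+(tA-P)|_\Gamma\quad\text{is big}.
\end{equation}

Take for $P$ the polar divisor of $\eta$ as a section of $\Omega^1_Y(\log D)$. If $P\ne0$, we obtain a nonzero map $\cO(-P)|_\Gamma\to\Omega_Y^1(\log D)|_\Gamma$. The target is an iterated extension of trivial bundles and of $\Omega^1_\Gamma(\log(D-D_1)|_\Gamma)$. This contradicts \eqref{eq:big} and the Bogomolov-Sommese vanishing theorem.

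So $\eta$ has logarithmic poles, with constant residues $a_j$. The residue sequence gives $\sum a_jc_1(D_j)=0$ in $H^1(Y,\Omega_Y^1)$. Applying \eqref{eq:big} to the real and imaginary parts of $\pm\sum a_jD_j$, we get $a_j=0$. This proves the claim.

Let $r$ be the rank of $\cF$. We change the orbifold structure of $X$ by extracting $r!$-th roots of the local equations of the branches of $\rho^{-1}(W)$. At a general point of such a branch, the eigenvalues of $\theta$ become single-valued. They are pullbacks of the forms $\eta$ under meromorphic maps, hence are holomorphic. Therefore, in any chart, the commuting endomorphisms $\theta_j=\theta(\partial/\partial z_j)$ have holomorphic characteristic polynomials.

It follows that $\sum\theta_1^{k_1}\cdots\theta_n^{k_n}E$ is a coherent $\theta$-invariant sheaf of meromorphic sections of $E$. It does not depend on the coordinates and equals $E$ over $Z\setminus W$. After blowing up over $W$, its pullback modulo torsion is the required Higgs bundle.
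\end{proof}

Let $\Omega$ be a smooth $\partial\bar\partial$-closed $(n-2,n-2)$-form on $Z$. For a model $(X,E)$, we write $\ch_2(E)\cdot\Omega=\int_X\ch_2(E,h)\wedge\rho^*\Omega$, which does not depend on the orbifold smooth metric $h$. For a strict model, we set
\[
\hch_2(\cF)\cdot\Omega=\ch_2(E)\cdot\Omega,
\]
and similarly for $\hat c_1^2$, $\hat c_2$ and $\hat\Delta$. For products of K\"ahler forms this is the usual definition. The graph construction of \cite{BFM} shows that it is independent of the choices.

\begin{lemma}\label{lem:graph}
Let $f\colon X\to Z$ be a surjective generically finite morphism from a compact connected orbifold. Let $\varphi\colon E\dashrightarrow E'$ be a meromorphic map of orbifold bundles which is an isomorphism outside $f^{-1}(W)$, where $\dim W\le n-3$. Then $\ch_2(E)\cdot f^*\Omega=\ch_2(E')\cdot f^*\Omega$, and likewise for $c_1^2$.
\end{lemma}

\begin{proof}
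Let $G\subseteq\mathrm{Gr}_r(E\oplus E')\times\mathbb P^1$ be the closure of the family of graphs of $t\varphi$, and let $\gamma$ be the relevant Chern form of the tautological bundle. As $\gamma\wedge f^*\Omega$ is $\partial\bar\partial$-closed, the Poincar\'e-Lelong formula for $t$ shows that it has the same integral on the fibres $G_0$ and $G_\infty$. These cycles consist of the sections $E\oplus0$ and $0\oplus E'$ respectively, and of components lying over $W$. On the latter, $f^*\Omega$ vanishes for dimension reasons.
\end{proof}

Two strict models are dominated by a common orbifold, obtained by resolving the main components of the normalized fibre products of their charts. Over $Z\setminus W$, these are \'etale over both charts. So Lemma \ref{lem:graph} gives the independence. In particular $\hch_2(\sEnd\,\cF)\cdot\Omega=-\hat\Delta(\cF)\cdot\Omega$.

In the same way, let $p\colon Z'\to Z$ be quasi-\'etale with $\cF'=(p^*\cF)^{**}$ locally free. Taking fibre products of the charts with $Z'$, we obtain
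\begin{equation}\label{eq:cover}
(\deg p)\;\hch_2(\cF)\cdot\Omega=\ch_2(\cF')\cdot p^*\Omega,
\end{equation}
where the right-hand side can be computed on any resolution of $Z'$.

\begin{remark}\label{rmk:pluriclosed}
The condition $\partial\bar\partial\Omega=0$ is necessary for these numbers to be independent of the metric. Indeed, consider the metrics $e^{-u}$ on $\cO_Z$. We have
\[
\int(\ddbar u)^2\wedge\Omega=-\int\ii\partial u\wedge\bar\partial u\wedge\ddbar\Omega.
\]
Take $u=\chi\cos(k\ell)$, with $\chi$ a cutoff function and $\ell$ a real linear function in a chart, and let $k\to\infty$. The vanishing of all these integrals forces $\partial\bar\partial\Omega=0$.
\end{remark}

\subsection{Harmonic sheaves}
The next statement follows from \cite[Theorem 2.5]{FO} and Malcev's theorem, as in \cite{GKP}. It requires no K\"ahler assumption.

\begin{thm}\label{thm:cover}
A compact klt variety $Z$ has a finite quasi-\'etale cover $p\colon Z'\to Z$ such that every finite-dimensional complex representation of $\pi_1(Z'_{\sm})$ factors through $\pi_1(Z')$.
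\end{thm}

The following descent property is proved in \cite{ZZZ26} with the period map of \cite{Dan}. We give a direct version of that argument, to make clear that it is local.

\begin{lemma}\label{lem:harmonic}
A harmonic sheaf $\cQ$ on a normal variety $Z'$ is locally free. Its metric and its Higgs field extend smoothly to the pullback of $\cQ$ on any resolution $Y\to Z'$.
\end{lemma}

\begin{proof}
Near a point $z\in Z'$, the flat connection has a parallel frame $e$. In this frame the metric is a pluriharmonic map $H$ from a big open subset to $\mathrm{GL}_r(\mathbb C)/\mathrm U(r)$. For any point $H_0$ of this space, $d(H,H_0)^2$ is plurisubharmonic, and so it is bounded near $z$ by \cite{GR}.

In the charts of $Y$, the Laplacian of this bounded function dominates $|dH|^2$. So $H$ has locally finite energy and is weakly harmonic on $Y$. It is then smooth by \cite{HKW}. Thus $\cQ$ extends to a Higgs bundle $Q_Y$ on $Y$, with a smooth metric $h$ such that $F_h=0$.

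Let $\Gamma$ be the fibre over $z$. It remains to show that $Q_Y$ is trivial near $\Gamma$. By the maximum principle $H$ is constant on $\Gamma$, so $\theta$ and $\theta^*$ vanish along paths in $\Gamma$. Let $N$ be a neighbourhood which deformation retracts to $\Gamma$. For $\zeta\in\mathbb C^*$, the connection
\[
\partial_h+\bar\partial+\zeta^{-1}\theta+\zeta\theta^*
\]
is flat, and $e|_\Gamma$ extends to a parallel frame $e_\zeta$ on $N$.

The operators $\bar\partial+\zeta\theta^*$ define a holomorphic bundle on $N\times\mathbb C$, and $e_\zeta$ is a holomorphic frame on $N\times\mathbb C^*$. We use this frame to extend the bundle to $N\times\mathbb P^1$. It is trivial on $\{y\}\times\mathbb P^1$ for $y\in\Gamma$, hence for all $y\in N$ after shrinking $N$. It is therefore pulled back from $N$. So its restriction $Q_Y$ to $\zeta=0$ is isomorphic to its restriction to $\zeta=1$, which is trivial.
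\end{proof}

\section{Uniform estimates on degenerating Hermitian metrics}\label{sec:metrics}

We fix a polarization $\omega$ on $Z$, with $\omega^{n-1}=\alpha_1\wedge\dots\wedge\alpha_{n-1}$. Let $\rho\colon X\to Z$ be a projective bimeromorphic morphism from a compact orbifold, which is an isomorphism of orbifolds over a big open subset $U=Z\setminus\Sigma$. We may assume that $\Sigma\ne\emptyset$. We set $D=\rho^{-1}(\Sigma)$ and omit $\rho^*$ from the notation.

\subsection{The approximating metrics}

\begin{lemma}\label{lem:psi}
After blowing up $X$ over $\Sigma$, there is a smooth function $\psi\le-1$ on $U$ with the following properties.
\begin{enumerate}
\item In suitable local coordinates on the charts, $D=\{z_1\cdots z_m=0\}$ and $\psi-\sum_{j\le m} a_j\log|z_j|^2$ is smooth, for some $a_j>0$.
\item Each $\alpha_k+\ddbar\psi$ extends to an orbifold Hermitian metric on $X$.
\end{enumerate}
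\end{lemma}

\begin{proof}
Let $\mathcal L$ be the direct image of a $\rho$-very ample line bundle. Let $\mathcal J$ be the product of the ideal of $\Sigma$ with the image of $\mathcal L\otimes\mathcal L^*\to\cO_Z$. Its zero set is $\Sigma$, and its blowup $Z_1$ dominates the variety $X$.

Let $X'\to X$ be a principalization of $\mathcal J$, with $\mathcal J\cO_{X'}=\cO(-D_1)$. Let $D_2$ be an effective divisor over $\Sigma$ with $-D_2$ ample over $X$. Then $-D_2$ is ample over $Z_1$, so $-(lD_1+D_2)$ is ample over $Z$ for $l\gg0$. We replace $X$ by $X'$.

A multiple of $lD_1+D_2$ is a Cartier divisor on the variety $X$. Let $\sigma$ be its canonical section. For a suitable metric and small $a>0$, each $\alpha_k'=\alpha_k+a\ddbar\log|\sigma|^2$ extends to a Hermitian metric on the variety $X$.

Next, cover $X$ by finitely many charts with coordinates $z^{(i)}$ in which the groups act unitarily. Let $\{\chi_i\}$ be a subordinate partition of unity, smooth on the variety $X$. By the Cauchy-Schwarz inequality,
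\[
\ddbar\big(\chi_i^2|z^{(i)}|^2\big)\ge\tfrac12\chi_i^2\ddbar|z^{(i)}|^2-C\alpha_k'.
\]
We take $\psi=a\log|\sigma|^2+a'\sum\chi_i^2|z^{(i)}|^2-C'$, with $a'>0$ small and $C'$ large.
\end{proof}

Let $\omega_X=\alpha_1+\ddbar\psi$. For $0\le\epsilon\le\frac12$, we set $\alpha_{k,\epsilon}=\alpha_k+\epsilon\ddbar\psi$ on $U$, and define $\omega_\epsilon$ and $\Omega_\epsilon$ by
\[
\omega_\epsilon^{n-1}=\alpha_{1,\epsilon}\wedge\dots\wedge\alpha_{n-1,\epsilon},\qquad \Omega_\epsilon=\alpha_{2,\epsilon}\wedge\dots\wedge\alpha_{n-1,\epsilon}.
\]
Then $\omega_0=\omega$, and $\omega_\epsilon$ is an orbifold Hermitian metric for $\epsilon>0$. The metrics $\alpha_{k,\epsilon}$ and $\omega_\epsilon$ are uniformly equivalent to $\omega+\epsilon\omega_X$. In particular \eqref{eq:Lubke} holds for $(\omega_\epsilon,\Omega_\epsilon)$, uniformly in $\epsilon$.

A subscript $\epsilon$ on $\Lambda$, $\Delta$ or a norm refers to $\omega_\epsilon$. From now on, $C$ denotes constants independent of $\epsilon$.

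\begin{lemma}\label{lem:basic}
The following estimates hold on $U$.
\begin{enumerate}
\item The forms $\omega_\epsilon^{n-1}$ and $\Omega_\epsilon$, and their images under $d$ and $\partial\bar\partial$, have $\omega_\epsilon$-norm at most $C$.
\item $|\Delta_\epsilon\psi-\Lambda_\epsilon\omega_X|\le C$, and $(1+\Lambda_\epsilon\omega_X)\,\omega_\epsilon^n\le C\omega_X^n$.
\item $|\partial\psi|_\epsilon\ge C^{-1}e^{|\psi|/C}-C$.
\item $|\partial\psi|^2_\omega\,\omega^n\le C\omega_X^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C^{-1}\omega\le\omega_\epsilon\le C\omega_X$. So any smooth form on $Z$ has uniformly bounded $\omega_\epsilon$-norm. As $d\alpha_{k,\epsilon}=d\alpha_k$, this gives (1) and (2). Item (3) follows from $|\partial\psi|_{\omega_X}\ge C^{-1}\max_{j\le m}|z_j|^{-1}-C$.

For (4), note that $\omega^{n-1}$ is locally dominated by a finite sum of forms $\ii^{(n-1)^2}\xi\wedge\bar\xi$, where $\xi=df_1\wedge\dots\wedge df_{n-1}$ and the $f_i$ are holomorphic functions on an open subset of $Z$. Since $\dim\Sigma\le n-2$, the form $\xi$ restricts to zero on each component $\{z_j=0\}$ of $D$. Hence $z_j^{-1}dz_j\wedge\xi$ is holomorphic, and $\ii\partial\psi\wedge\bar\partial\psi\wedge\omega^{n-1}\le C\omega_X^n$.
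\end{proof}

\subsection{A maximum principle}
The adjoint of $\Delta_\epsilon$ is
\[
P_\epsilon v=n\,\ddbar(v\,\omega_\epsilon^{n-1})/\omega_\epsilon^n.
\]
By Lemma \ref{lem:basic}(1), $P_\epsilon-\Delta_\epsilon$ is a first order operator whose coefficients are uniformly bounded with respect to $\omega_\epsilon$.

\begin{lemma}\label{lem:max}
There is a compact set $B\subseteq U$ such that the following hold for all $\epsilon\in[0,\frac12]$ and all $v\in\mathcal C^2(U)$ bounded from above.
\begin{enumerate}
\item If $\Delta_\epsilon v\ge-A$ for a constant $A\ge0$, then $\sup_Uv\le\sup_Bv+A$.
\item If $v\ge0$ and $P_\epsilon v=0$, then $\sup_Uv\le C\inf_Uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be $\Delta_\epsilon$ or $P_\epsilon$, and set $w=|\psi|^{-1}$ and $\phi=-\log|\psi|$. Both are of the form $f(\psi)$, with $0\le f'\le1$, $f''\ge|\psi|^{-3}$ and $|f|\le|\psi|$. Since $\Delta_\epsilon\psi\ge-C$, we have
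\[
Pf(\psi)\ge|\psi|^{-3}|\partial\psi|_\epsilon^2-C\big(|\partial\psi|_\epsilon+|\psi|\big).
\]
By Lemma \ref{lem:basic}(3), this tends to $+\infty$ as $\psi\to-\infty$, uniformly in $\epsilon$. So we can fix a large $t_0\ge2$ such that, on $N=\{\psi<-t_0\}$,
\[
Pw\ge1,\qquad P(1+w)\ge0,\qquad P(1-w)<0,\qquad P\phi\ge0.
\]
We set $B=U\setminus N$.

Suppose that $u\in\mathcal C^2(U)$ is bounded above, that $Pu\ge0$ on $N$, and that $u\le0$ on $\{\psi=-t_0\}$. We claim that $u\le0$ on $N$. Otherwise, for small $a>0$, the function $(u+a\phi)/(1-w)$ attains a positive maximum $M$ on $N$, because $\phi\to-\infty$ along $D$. At this point, $u+a\phi-M(1-w)$ has a local maximum equal to zero, while its image under $P$ is positive. This is impossible.

For (1), we apply the claim to $v+Aw-A-\sup_Bv$. For (2), we apply it to $v-2(1-w)\sup_Bv$ and to $\frac23(1+w)\inf_Bv-v$. This gives $\frac23\inf_Bv\le v\le2\sup_Bv$. We conclude by the usual Harnack inequality for the compact subset $B$ of the connected manifold $U$.
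\end{proof}

We deduce an orbifold version of \cite[Theorem A$'$]{Pan}.

\begin{prop}\label{prop:Gauduchon}
For each $\epsilon\in[0,\frac12]$, there is a unique bounded smooth function $g_\epsilon\ge0$ on $U$ with $P_\epsilon g_\epsilon=0$ and $\int g_\epsilon\omega_\epsilon^n=\int\omega_\epsilon^n$. It is orbifold smooth if $\epsilon>0$. Moreover $C^{-1}\le g_\epsilon\le C$, the functions $g_\epsilon$ converge locally smoothly to $g_0$, and $dg_0\in L^2(U,\omega)$.
\end{prop}

\begin{proof}
For $\epsilon>0$, we use the argument of \cite{Gau}. On $X$, the operator $\Delta_\epsilon$ has index zero and kernel $\mathbb R$, and its image contains no positive function. So the kernel of $P_\epsilon$ is spanned by a function which does not change sign.

The bounds follow from Lemma \ref{lem:max}(2), and a subsequential limit provides $g_0$. If $g'$ is another solution and $a=\inf g'/g_\epsilon$, then Lemma \ref{lem:max}(2) gives $g'-ag_\epsilon=0$. This proves uniqueness, hence convergence. Finally, for $\epsilon>0$, Stokes' formula gives
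\[
\int_X\ii\partial g_\epsilon\wedge\bar\partial g_\epsilon\wedge\omega_\epsilon^{n-1}=\frac12\int_Xg_\epsilon^2\,\ddbar\omega_\epsilon^{n-1}\le C,
\]
and we apply Fatou's lemma.
\end{proof}

We write $dV_\epsilon=g_\epsilon\omega_\epsilon^n$ and $dV=dV_0$. By uniqueness, $g_0$ depends only on $(Z,\omega)$, and $g_0=1$ if $\omega^{n-1}$ is closed. We also fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,+\infty)$, and set $\chi_j=\chi(\psi+j)$.

\begin{lemma}\label{lem:Stokes}
Let $u$ be smooth on $U$, with $|u|\le C|\psi|$. If $\Delta_\omega u$ is bounded below by an integrable function, then $\int_U\Delta_\omega u\,dV=0$.
\end{lemma}

\begin{proof}
We have $\int\chi_j\Delta_\omega u\,dV=\int uP_0(\chi_jg_0)\,\omega^n$. The last integrand is supported in $\{\psi\le-j\}$, and is bounded by
\[
C\psi^2\big(1+|\Delta_\omega\psi|+|\partial\psi|_\omega^2\big)+C|dg_0|^2.
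\]
This is integrable by Lemma \ref{lem:basic}, since all powers of $\psi$ are integrable against $\omega_X^n$. We let $j\to\infty$.
\end{proof}

\subsection{Degrees and stability}
Let $\cF$ be a torsion-free sheaf, and let $\hat h$ be an orbifold smooth metric on a model of $(\cF,0)$. As in \cite{Pan}, we define
\[
\deg_\omega\cF=\int_Uc_1(\cF,\hat h)\wedge g_0\,\omega^{n-1}.
\]
A metric $h$ on $\cF$ over a big open subset is \emph{moderate} if $|\log(\hat h^{-1}h)|\le C|\psi|$, after shrinking $U$. Here $|\psi|$ is comparable to $1+|\log\mathrm{dist}(\cdot,\Sigma)|$. Since two models differ by a meromorphic map, this notion does not depend on the model. By Lemma \ref{lem:Stokes}, neither does the degree.

Passing to suitable models, we see that the degree is additive, and that moderate metrics induce moderate metrics on saturated subsheaves, duals and tensor products. If a rank one sheaf has a section $\sigma\ne0$, then its degree is nonnegative: apply Lemma \ref{lem:Stokes} to $\log(|\sigma|^2+a)$ and let $a\to0$. Hence saturation does not decrease the degree.

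Stability and semistability of Higgs sheaves are defined as usual, with $\theta$-invariant subsheaves. By induction on the rank, a semistable Higgs sheaf has a Jordan-H\"older filtration, by saturated invariant subsheaves with stable quotients of the same slope.

\begin{lemma}\label{lem:CW}
Let $h$ be a moderate metric on a Higgs sheaf $\cF$, with $|K_h|$ integrable. Let $\cS\subseteq\cF$ be saturated and $\theta$-invariant, with orthogonal projection $\Pi$. Then
\[
2\pi n\deg_\omega\cS=\int\big(\Tr(\Pi K_h)-|D''\Pi|^2\big)\,dV.
\]
In particular, if $K_h=0$, then $\cF$ is semistable of degree zero.
\end{lemma}

\begin{proof}
By the Gauss-Codazzi formula, the integrand is $\Tr K_{h|_\cS}$. If $\hat h$ is a smooth metric on a model of $(\cS,0)$ and $u=\log\det(\hat h^{-1}h|_\cS)$, this equals $\Tr K_{\hat h}-\Delta_\omega u$. Thus $\Delta_\omega u$ is bounded below by an integrable function, and Lemma \ref{lem:Stokes} applies.
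\end{proof}

\section{Uniform estimates on Hermitian-Einstein metrics}\label{sec:HE}

In this section $Z$ is only assumed to be normal, and $\omega$ is an arbitrary polarization. We denote by $\Sigma^\circ$ the set of points at which $\Sigma$ is smooth of dimension $n-2$. On $\Sigma^\circ$, the ratio $\Omega/\Omega_0$ is a bounded function for any smooth $(n-2,n-2)$-form $\Omega$ on $Z$.

\begin{thm}\label{thm:HE}
Let $(X,E)$ be a model of a stable Higgs sheaf $\cF$ of rank $r$, and let $\lambda=2\pi n\deg_\omega\cF/(r\int\omega^n)$. Then $\cF$ has a moderate metric $h$ on a big open subset $U=Z\setminus\Sigma$, with $K_h=\lambda$ and $F_h\in L^2(U,\omega)$. Moreover, there is a finite measure $\nu\ge0$ on $\Sigma^\circ$ such that
\begin{align}
2\pi\,c_1(E)\cdot\Xi&=\int_U\Tr(\ii F_h)\wedge\Xi,\label{eq:c1}\\
-8\pi^2\,\ch_2(E)\cdot\Omega&=\int_UT(h)\wedge\Omega+\int_{\Sigma^\circ}\frac{\Omega}{\Omega_0}\,d\nu\label{eq:ch2}
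\end{align}
for all smooth $\partial\bar\partial$-closed forms $\Xi$ and $\Omega$ on $Z$, of bidegrees $(n-1,n-1)$ and $(n-2,n-2)$.
\end{thm}

Blowing up $X$ does not change these numbers, so we may use the setting of Section \ref{sec:metrics}. We fix an orbifold smooth metric $\hat h$ on $E$. Let
\[
M_\epsilon=\Lambda_\epsilon\ii F_{\hat h}-\lambda_\epsilon,
\]
where the constant $\lambda_\epsilon$ is chosen so that $\int\Tr M_\epsilon\,dV_\epsilon=0$. By dominated convergence, $\lambda_\epsilon\to\lambda_0=\lambda$. For some constant $A$, we have
\begin{equation}\label{eq:M}
|M_\epsilon|\le A\Lambda_\epsilon\omega_X,\qquad\text{hence}\qquad(1+|M_\epsilon|)\,dV_\epsilon\le C\omega_X^n.
\end{equation}

For $\epsilon>0$, Lemma \ref{lem:perturbed} gives an orbifold smooth metric $h_\epsilon=\hat he^{s_\epsilon}$ with
\[
\Lambda_\epsilon\ii F_{h_\epsilon}=\lambda_\epsilon-\epsilon s_\epsilon.
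\]
Let $\beta_\epsilon$ and $R_\epsilon$ be the forms $\beta$ and $R$ of Lemma \ref{lem:identities} for this metric. Integrating the trace of the equation, and then the contraction of Lemma \ref{lem:identities}(1), against $dV_\epsilon$, we obtain
\begin{equation}\label{eq:integral}
\int_X\Tr s_\epsilon\,dV_\epsilon=0,\qquad\int_X\big(\Lambda_\epsilon\beta_\epsilon+\Tr(s_\epsilon M_\epsilon)\big)\,dV_\epsilon\le0.
\end{equation}

\subsection{The $\mathcal C^0$ estimate}

\begin{prop}\label{prop:C0}
We have $|s_\epsilon|\le C|\psi|$ for all small $\epsilon>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:identities}(3), Lemma \ref{lem:basic}(2) and \eqref{eq:M},
\[
\Delta_\epsilon\big(\sqrt{1+|s_\epsilon|^2}+A\psi\big)\ge-C.
\]
Let $B'\subseteq U$ be a compact neighbourhood of $B$, and let $m_\epsilon=\|s_\epsilon\|_{L^2(B',\omega)}$. Lemma \ref{lem:max}(1) and the local mean value inequality on $B'$ give
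\begin{equation}\label{eq:barrier}
|s_\epsilon|\le C(1+m_\epsilon)+A|\psi|.
\end{equation}
So it suffices to bound $m_\epsilon$. Assume that $m_\epsilon\to\infty$ along a sequence $\epsilon\to0$, and set $u_\epsilon=s_\epsilon/m_\epsilon$.

Let $u$ be a self-adjoint endomorphism with eigenvalues $u_a$. For a function $\Psi$ of two variables, we write
\[
\Psi[u]=\sum_{a,b}\Psi(u_a,u_b)\,|(D''u)_{ab}|^2,
\]
where the matrix entries are taken in an $\hat h$-unitary eigenbasis. Let $\Phi_m(x,y)=(e^{m(x-y)}-1)/(x-y)$. Then the inequality in \eqref{eq:integral} reads
\begin{equation}\label{eq:Simpson}
\int_X\big(\Phi_{m_\epsilon}[u_\epsilon]+\Tr(u_\epsilon M_\epsilon)\big)\,dV_\epsilon\le0.
\end{equation}
The positive functions $\Phi_m$ increase with $m$. Their limit is $(y-x)^{-1}$ if $x<y$, and $+\infty$ otherwise.

By \eqref{eq:barrier}, we have $|u_\epsilon|\le C+A|\psi|/m_\epsilon$. So \eqref{eq:M} and \eqref{eq:Simpson} bound $u_\epsilon$ in $W^{1,2}_{\rm loc}(U)$. A subsequence converges to a bounded endomorphism $u$, weakly in $W^{1,2}_{\rm loc}$, strongly in $L^2_{\rm loc}$ and almost everywhere. We have $\|u\|_{L^2(B')}=1$, and $\int\Tr u\,dV=0$ by dominated convergence.

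Let $\Psi>0$ be smooth, with $\Psi(x,y)<(y-x)^{-1}$ for $x<y$. On any compact subset of $\mathbb R^2$, we have $\Psi\le\Phi_m$ for large $m$. We apply lower semicontinuity on compact subsets of $U$ to the first term of \eqref{eq:Simpson}, and dominated convergence to the second. This gives
\[
\int_U\big(\Psi[u]+\Tr(uM_0)\big)\,dV\le0.
\]

We now argue as in \cite[Lemmas 5.5--5.7]{Sim}. Since $\Psi$ can be arbitrarily large where $x\ge y$, we have $(D''u)_{ab}=0$ whenever $u_a\ge u_b$. Hence the distinct eigenvalues $x_1<\dots<x_l$ of $u$ are constant. We have $l\ge2$, because $u\neq0$ and $\int\Tr u\,dV=0$.

The projection $\Pi_k$ onto the first $k$ eigenspaces satisfies $(1-\Pi_k)D''\Pi_k=0$. By the regularity theorem of \cite{UY}, it defines a saturated $\theta$-invariant subsheaf of $\cF|_U$. This extends to a saturated subsheaf $\cS_k\subseteq\cF$, by \cite[Lemma 2.3]{FO}.

Let $\Psi(x_a,x_b)$ tend to $(x_b-x_a)^{-1}$ for $a<b$, and write $u=x_l-\sum_{k<l}(x_{k+1}-x_k)\Pi_k$. We get
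\[
\sum_{k<l}(x_{k+1}-x_k)\int_U\big(\Tr(\Pi_kM_0)-|D''\Pi_k|^2\big)\,dV\ge0.
\]
By Lemma \ref{lem:CW}, some $\cS_k$ with $k<l$ has slope at least that of $\cF$. This contradicts stability.
\end{proof}

\subsection{The Chern-Weil formula}
The next estimate compensates for the fact that $\Omega_\epsilon$ is not $\partial\bar\partial$-closed.

\begin{prop}\label{prop:R}
For small $\epsilon$, we have $\int_X|R_\epsilon|_\epsilon\,\omega_\epsilon^n\le C$. Moreover,
\[
\lim_{j\to\infty}\ \limsup_{\epsilon\to0}\int_{\{\psi\le-j\}}|R_\epsilon|_\epsilon\,\omega_\epsilon^n=0.
\]
\end{prop}

\begin{proof}
Since $0\le\int_0^1(1-t)\beta_t\,dt\le\beta$, Proposition \ref{prop:C0} gives
\[
|R_\epsilon|_\epsilon\,\omega_\epsilon^n\le C|\psi|\,\omega_X^n+C\beta_\epsilon\wedge\omega_\epsilon^{n-1}.
\]
The first assertion then follows from \eqref{eq:M} and \eqref{eq:integral}.

The function $\eta_j=1-\chi_j$ is orbifold smooth on $X$. It is supported in $\{\psi\le-j\}$ and equals $1$ on $\{\psi\le-j-1\}$. By Lemma \ref{lem:identities}(1) and Lemma \ref{lem:basic}(1)--(2),
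\begin{align*}
\int_X\eta_j\Lambda_\epsilon\beta_\epsilon\,\omega_\epsilon^n
&\le\int_X\eta_j|s_\epsilon||M_\epsilon|\,\omega_\epsilon^n+\frac12\int_X|s_\epsilon|^2P_\epsilon(\eta_j)\,\omega_\epsilon^n\\
&\le C\int_{\{\psi\le-j\}}\psi^2\omega_X^n+C\int_{\{-j-1\le\psi\le-j\}}\psi^2|\partial\psi|_\epsilon^2\,\omega_\epsilon^n.
\end{align*}
The last integral is over a compact subset of $U$, where $\omega_\epsilon\to\omega$. By Lemma \ref{lem:basic}(4), the upper limit of the left-hand side as $\epsilon\to0$ is at most $C\int_{\{\psi\le-j\}}\psi^2\omega_X^n$, with $C$ independent of $j$. This tends to zero as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HE}]
By Proposition \ref{prop:C0} and the interior estimates, $h_\epsilon$ converges locally smoothly on $U$, along a sequence $\epsilon\to0$, to a moderate metric $h$ with $K_h=\lambda$.

\textit{Step 1.} We bound the energy. For any orbifold smooth $(n-2,n-2)$-form $\Upsilon$, Lemma \ref{lem:identities}(2) gives
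\begin{equation}\label{eq:transgression}
\int_XT(h_\epsilon)\wedge\Upsilon=\int_XT(\hat h)\wedge\Upsilon+2\int_XR_\epsilon\wedge\ddbar\Upsilon.
\end{equation}
For $\Upsilon=\Omega_\epsilon$, the right-hand side is bounded, by Lemma \ref{lem:basic}(1) and Proposition \ref{prop:R}. We also have $|\Lambda_\epsilon F_{h_\epsilon}|\le C(1+\epsilon|\psi|)$. So \eqref{eq:Lubke} yields
\begin{equation}\label{eq:energy}
\int_X|F_{h_\epsilon}|_\epsilon^2\,\omega_\epsilon^n\le C.
\end{equation}
Hence $F_h\in L^2$.

The formula \eqref{eq:c1} holds with $h_\epsilon$ in place of $h$. By \eqref{eq:energy} and the Cauchy-Schwarz inequality, the contribution of $\{\psi\le-j\}$ is uniformly small for large $j$. So \eqref{eq:c1} passes to the limit.

\textit{Step 2.} We construct $\nu$. In any local embedding of $Z$, the currents $\rho_*T(h_\epsilon)$ are closed. They have bounded mass, by \eqref{eq:energy} and since $\omega\le C\omega_\epsilon$. After passing to a subsequence, they converge to a closed current $T$ with measure coefficients, which equals $T(h)$ on $U$.

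Let $f\ge0$ be a smooth function on $Z$, and take $\Upsilon=f(\Omega_\epsilon-\Omega_0)$ in \eqref{eq:transgression}. Then $\Upsilon\to0$ uniformly on $X$. The functions $|\partial\bar\partial\Upsilon|_\epsilon$ are uniformly bounded, and tend to zero on compact subsets of $U$. By Proposition \ref{prop:R}, the right-hand side of \eqref{eq:transgression} tends to zero. With \eqref{eq:Lubke}, this gives
\[
\int_Zf\,T\wedge\Omega_0=\lim_{\epsilon\to0}\int_Xf\,T(h_\epsilon)\wedge\Omega_\epsilon\ge-C\int_Uf\,\omega^n.
\]
Therefore $\nu=\mathbf 1_\Sigma\,T\wedge\Omega_0$ is a nonnegative finite measure.

\textit{Step 3.} We identify $\mathbf 1_\Sigma T$. We stratify $\Sigma$ by $\Sigma^\circ$ and by manifolds of smaller dimension. Let $S$ be a stratum, and let $x$ be a real coordinate of a local ambient space which vanishes on $S$.

Take $\kappa\in\mathcal C_c^\infty(\mathbb R)$ with $\kappa'(0)=1$. Since $T$ is closed,
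\[
\kappa'(x/a)\,dx\wedge T=d\big(a\,\kappa(x/a)\,T\big).
\]
As $a\to0$, the right-hand side tends to zero, and the left-hand side tends to $\mathbf 1_{\{x=0\}}dx\wedge T$. Hence $dx\wedge\mathbf 1_ST=0$.

It follows that $\mathbf 1_ST\wedge\Omega$ depends only on the pullback of $\Omega$ to $S$. It vanishes if $\dim S<n-2$, and equals $(\Omega/\Omega_0)\,\nu$ if $S=\Sigma^\circ$.

Finally, if $\partial\bar\partial\Omega=0$, then $\int_XT(h_\epsilon)\wedge\Omega=-8\pi^2\ch_2(E)\cdot\Omega$ for all $\epsilon$. Letting $\epsilon\to0$ proves \eqref{eq:ch2}.
\end{proof}

\section{Equality conditions for Bogomolov-Gieseker inequalities}\label{sec:equality}

\subsection{The flatness criterion}

\begin{prop}\label{prop:BG}
Let $(\omega,\Omega)$ be a Hodge-Riemann pair on a compact normal variety. Let $(X,E)$ be any model of a semistable Higgs sheaf $\cF$.
\begin{enumerate}
\item If $\deg_\omega\cF=0$, then $\ch_2(E)\cdot\Omega\le0$. If equality holds, then every Jordan-H\"older quotient has a metric with $F_h=0$ on a big open subset.
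\item The Higgs sheaf $\sEnd(\cF)$ is semistable, and $\Delta(E)\cdot\Omega\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cQ_k$ be the quotients of a Jordan-H\"older filtration. After blowing up, $E$ has a filtration whose quotients $G_k$ are models of the $\cQ_k$, and $\ch_2(E)\cdot\Omega=\sum\ch_2(G_k)\cdot\Omega$. Let $h_k$ and $\nu_k$ be given by Theorem \ref{thm:HE}.

In case (1), we have $K_{h_k}=0$. By \eqref{eq:ch2}, \eqref{eq:Lubke} and the positivity of $\Omega$ on $\Sigma^\circ$, we get
\[
-\ch_2(G_k)\cdot\Omega\ge C^{-1}\big(\|F_{h_k}\|^2_{L^2}+\nu_k(\Sigma^\circ)\big).
\]
This proves (1).

In general, the $\cQ_k$ have the same slope, so the moderate metric induced on $\cQ_k\otimes\cQ_l^*$ has $K=0$. Over a big open subset, $\sEnd(\cF)$ is an iterated extension of these sheaves. By Lemma \ref{lem:CW}, it is semistable of degree zero. Since $\ch_2(\mathrm{End}\,E)=-\Delta(E)$, item (2) follows from (1).
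\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from Lemma \ref{lem:model} and Proposition \ref{prop:BG}. The last assertion follows from the equivalence of (1) and (2), applied to $\sEnd(\cF)$.

Assume (2). By Lemma \ref{lem:harmonic}, on a resolution of $Z'$ the graded pieces have smooth metrics with $F_h=0$. Hence $\hch_2(\cF)\cdot\Omega=0$ by \eqref{eq:cover}. These metrics induce a flat metric on $\det(p^*\cF)^{**}$. Its geometric mean over the fibres of $p$ is a flat moderate metric on $\det\cF$. So $\deg_\omega\cF=0$ by Lemma \ref{lem:CW}.

Assume (1). Let $0=\cF_0\subset\dots\subset\cF_l=\cF$ be a Jordan-H\"older filtration, with quotients $\cQ_k$. Let $p$ be the cover of Theorem \ref{thm:cover}, and set $\cF_k'=(p^*\cF_k)^{**}$ and $\cQ'_k=(p^*\cQ_k)^{**}$. A big open subset of $Z'$ has the same fundamental group as $Z'_{\sm}$. So Proposition \ref{prop:BG} shows that each $\cQ_k'$ is harmonic, and it is locally free by Lemma \ref{lem:harmonic}. This settles the stable case. It remains to show that the $\cF'_k$ are subbundles.

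\textit{Step 1.} We first work in codimension $2$. Let $(X,E)$ be a strict model of $\cF$. Let $\cE_k\subseteq E$ be the saturated orbifold subsheaf induced by $\cF_k$, let $r_k$ be its rank, and let $L=\det\cE_k$. The zero set $S$ of the natural map $\sigma\colon L\to\bigwedge^{r_k}E$ has codimension at least $2$, and $\cE_k$ is a subbundle outside $S$. We claim that $\dim\rho(S)\le n-3$.

Let $\mu\colon\widetilde X\to X$ be a sequence of blowups on which the filtration becomes a filtration by subbundles $E_k\subseteq\mu^*E$. The numbers $\ch_2(E_k/E_{k-1})\cdot\Omega$ are nonpositive with sum zero, so $\ch_2(E_k)\cdot\Omega=0$. Let $\widetilde L=\det E_k$. Proposition \ref{prop:BG}, applied to $E_k$ and to $L$, gives
\[
c_1(\widetilde L)^2\cdot\Omega=\Delta(E_k)\cdot\Omega\ge0\ge c_1(L)^2\cdot\Omega.
\]

We have $\widetilde L=\mu^*L\otimes\cO(\sum b_j\Gamma_j)$, where $b_j>0$ and $\bigcup\Gamma_j=\mu^{-1}(S)$. The form $\mu^*(c_1(L)\wedge\Omega)$ vanishes on each $\Gamma_j$, for dimension reasons. By the Poincar\'e-Lelong formula,
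\begin{equation}\label{eq:index}
0\le\big(c_1(\widetilde L)^2-\mu^*c_1(L)^2\big)\cdot\Omega=\sum_jb_j\int_{\Gamma_j}c_1(\widetilde L)\wedge\Omega.
\end{equation}
Only the $\Gamma_j$ with $\dim\rho\mu(\Gamma_j)=n-2$ contribute. For these, the general fibre of $\mu|_{\Gamma_j}$ is a curve, and the integral is a positive multiple of the degree of $\widetilde L$ on this curve. This degree is nonpositive, because on $\mu^{-1}(x)$ the bundle $\widetilde L$ is the pullback of $\cO(-1)$ by a map to the projective space of lines in $\bigwedge^{r_k}E_x$.

For $x\in S$, this map is not constant. Otherwise the meromorphic map defined by $\sigma$ would be holomorphic near $x$, and $S$ would be a divisor there. So if $\dim\rho(S)=n-2$, the right-hand side of \eqref{eq:index} is negative. This proves the claim.

\textit{Step 2.} We enlarge the set $W$ of the strict model so that it contains $\rho(S)$ for every $k$, and set $W'=p^{-1}(W)$. On a chart $V$ over $Z\setminus W$, the sheaves $\cE_k$ and $\cE_k/\cE_{k-1}$ are locally free. They are therefore the reflexive pullbacks of $\cF_k$ and $\cQ_k$.

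Locally $Z'\setminus W'$ is the quotient of such a chart by a subgroup of its group. Taking invariants, we see that
\[
0\to\cF'_{k-1}\to\cF'_k\to\cQ'_k\to0
\]
is exact on $Z'\setminus W'$. Let $\iota$ be the inclusion of this open set, and assume by induction that $\cF'_{k-1}$ is locally free. Since $Z'$ is Cohen-Macaulay and $W'$ has codimension at least $3$, we have $R^1\iota_*\iota^*\cF'_{k-1}=0$. As the three sheaves are reflexive, the sequence is exact on $Z'$. So $\cF'_k$ is locally free and contains $\cF'_{k-1}$ as a subbundle. This proves (2).
\end{proof}

\subsection{The gap theorem}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
In this proof, constants depend only on $(Z,\omega)$. We fix a norm on $H_*(Z,\mathbb R)$. Let $\rho\colon X\to Z$ be obtained by blowing up a strict model, and let $G$ be an orbifold bundle on $X$. Its Chern classes define
\[
\gamma_1(G)=\rho_*c_1(G)\in H_{2n-2}(Z,\mathbb R),\qquad\gamma_2(G)=\rho_*\ch_2(G)\in H_{2n-4}(Z,\mathbb R).
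\]

\textit{Step 1.} These classes lie in lattices independent of $X$ and $G$. Indeed, let $N$ be a common multiple of the orders of the local groups of $Z$ at general points of the $(n-2)$-dimensional components of its singular locus. Outside some $W\subseteq Z$ of codimension at least $3$, all isotropy groups of $X$ have order dividing $N$.

Consider the map from the classifying space of the orbifold $X\setminus\rho^{-1}(W)$ to its quotient space. The higher direct images of $\mathbb Z$ are killed by $N$. By the Leray spectral sequence, $N^2c_1(G)$ and $2N^4\ch_2(G)$ come from integral classes on the quotient space. Since $\dim W\le n-3$, the restriction $H_q(Z,\mathbb Z)\to H^{BM}_q(Z\setminus W,\mathbb Z)$ is an isomorphism for $q\ge2n-4$. So $N^2\gamma_1(G)$ and $2N^4\gamma_2(G)$ are integral.

\textit{Step 2.} Assume that $G$ is a model of a stable Higgs sheaf of rank $r$ and degree $d$. With the notation of Theorem \ref{thm:HE}, let $e(G)=\|F_h\|_{L^2}^2+\nu(\Sigma^\circ)$. Since $|K_h|^2=r\lambda^2\le Cd^2/r$, the formulas \eqref{eq:Lubke} and \eqref{eq:ch2} give
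\begin{equation}\label{eq:e}
C^{-1}e(G)\le-\gamma_2(G)\cdot[\omega]^{n-2}+Cd^2/r.
\end{equation}

Every class in $H^{2q}(Z,\mathbb R)$ is represented by a smooth closed form on $Z$, built from a \v{C}ech cocycle and a partition of unity. The $(q,q)$-part of this form is $\partial\bar\partial$-closed. We apply \eqref{eq:c1} and \eqref{eq:ch2} to the forms obtained in this way from fixed bases of $H^{2n-2}$ and $H^{2n-4}$. Using $|\Tr F_h|^2\le r|F_h|^2$ and $|T(h)|\le C|F_h|^2$, we obtain
\begin{equation}\label{eq:norms}
\|\gamma_1(G)\|^2\le Cr\,e(G),\qquad\|\gamma_2(G)\|\le Ce(G).
\end{equation}

\textit{Step 3.} We prove (1). We refine the Harder-Narasimhan filtration of $(\cF,\theta)$ to a filtration with stable quotients, of ranks $r_k$ and degrees $d_k$. Let $G_k$ be the corresponding graded pieces on a blowup of a strict model.

The slopes are nonincreasing, so the positive $d_k$ add up to the degree of an invariant subsheaf. Hence $\sum|d_k|<3\delta$. Summing \eqref{eq:e}, we get
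\[
\sum e(G_k)\le C(\delta+\delta^2).
\]
For small $\delta$, Step 1 and \eqref{eq:norms} force $\gamma_2(G_k)=0$ for all $k$.

Now \eqref{eq:e} improves to $e(G_k)\le Cd_k^2/r_k$. The rank then cancels in \eqref{eq:norms}, and $\|\gamma_1(G_k)\|\le C\delta$. For small $\delta$, Step 1 gives $\gamma_1(G_k)=0$, so that $d_k=0$. Thus $(\cF,\theta)$ is semistable of degree zero, with $\hch_2(\cF)\cdot\omega^{n-2}=0$, and Theorem \ref{thm:main} applies.

\textit{Step 4.} We prove (2). Let $G_k$ be the graded pieces of a Jordan-H\"older filtration of $\sEnd(\cF)$, on a blowup of a strict model. They have degree zero. By \eqref{eq:e} and \eqref{eq:norms}, the class $\hat\Delta(\cF)=-\sum\gamma_2(G_k)$ satisfies
\[
\|\hat\Delta(\cF)\|\le C\,\hat\Delta(\cF)\cdot\omega^{n-2}.
\]
By Step 1, only finitely many such classes occur when the right-hand side is bounded.
\end{proof}

\subsection{Examples}\label{sec:examples}
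In the first two examples, $\cF$ is stable of degree zero for a Hermitian metric, and $\hch_2(\cF)\cdot\Omega=0$ for \emph{every} $\partial\bar\partial$-closed $\Omega$. Yet $\cF$ is not unitary flat on any quasi-\'etale cover.

\begin{example}
Let $Z=(\mathbb C^n\setminus0)/2^{\mathbb Z}$ with $n\ge3$, and let $\omega=|z|^{-2}\ddbar|z|^2$. Let $f\colon Z\to\mathbb P^{n-1}$ be the projection and $u=\log|z|^2$. The form $\gamma=\ddbar u$ is exact on $Z$, and $\gamma^2=-\ddbar(\ii\partial u\wedge\bar\partial u)$.

Every real multiple of $\gamma$ is thus the first Chern form of a Hermitian line bundle. So some twist $\cF$ of $f^*T_{\mathbb P^{n-1}}$ has as its curvature the pullback of the trace-free Fubini-Study curvature; compare \cite{Ver}. This connection has $K=0$ and irreducible holonomy, so $\cF$ is stable of degree zero. Its form $\ch_2$ is a multiple of $\gamma^2$, hence is $\partial\bar\partial$-exact. By the uniqueness of Hermitian-Einstein connections, $\cF$ is not unitary flat on any finite \'etale cover.
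\end{example}

\begin{example}
Let $X$ be the blowup of $\mathbb P^3$ at five general points, with hyperplane class $H$ and exceptional divisors $E_i$. The divisor $A=2H-\sum E_i$ contracts the ten lines joining these points to the nodes of the Segre cubic $Z\subseteq\mathbb P^4$. Let $\cF$ be the rank one reflexive sheaf on $Z$ defined by
\[
L=7H-5E_1-5E_2-4E_3-4E_4-4E_5.
\]
Then $L^2\cdot A=0$ and $L\cdot A^2=6$. The class on $X$ of a $\partial\bar\partial$-closed $(1,1)$-form $\Omega$ on $Z$ vanishes on the ten lines, so it is a multiple of $A$. Hence $\hch_2(\cF)\cdot\Omega=0$.

A general twisted cubic through the five points avoids these lines in $X$, and $L$ has degree $-1$ on it. Averaging such curves gives a smooth closed semipositive $(2,2)$-form $\Theta$, compactly supported in $Z_{\sm}$, with $L\cdot\Theta=-1$. Let $\omega_{FS}$ be the Fubini-Study form in the class $A$. For the Hermitian metric defined by $\omega^2=\omega_{FS}^2+6\Theta$, we have $\deg_\omega\cF=0$. But $\cF$ is not unitary flat on any cover, since its degree for $\omega_{FS}$ is $6$.
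\end{example}

The last example shows that Theorem \ref{thm:gap} fails for astheno-K\"ahler metrics.

\begin{example}
Let $Z=S^3\times S^3$ be the Calabi-Eckmann threefold. Let $\eta_1,\eta_2$ be the standard contact forms of the factors, so that $\eta_1+\ii\eta_2$ is of type $(1,0)$. The metric $\omega=d\eta_1+d\eta_2+\eta_1\wedge\eta_2$ satisfies $\partial\bar\partial\omega=0$.

For $t\in\mathbb R$, the unitary connection $d+\ii\,t(\eta_1-\eta_2)$ has primitive curvature of type $(1,1)$. It defines a line bundle $L_t$ of degree zero, with $\ch_2(L_t)\cdot\omega=-ct^2$ for some constant $c>0$. The bundles $L_t$ and $L_t\oplus L_t^*$, for small $t\ne0$, violate the two assertions of Theorem \ref{thm:gap}.
\end{example}

\begin{thebibliography}{CGNPPW23}

\bibitem[BS94]{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein-Hermitian metrics}, in Geometry and analysis on complex manifolds, World Scientific, 1994.

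\bibitem[BFM75]{BFM} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann-Roch for singular varieties}, Publ. Math. IH\'ES 45 (1975).

\bibitem[Bog78]{Bog} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978).

\bibitem[CGNPPW23]{CGNPPW} J. Cao, P. Graf, P. Naumann, M. P\u{a}un, T. Peternell and X. Wu, \emph{Hermite-Einstein metrics in singular settings}, arXiv:2303.08773.

\bibitem[CW24]{CW} X. Chen and R. Wentworth, \emph{The nonabelian Hodge correspondence for balanced metrics of Hodge-Riemann type}, Math. Res. Lett. 31 (2024).

\bibitem[Dan17]{Dan} J. Daniel, \emph{Loop Hodge structures and harmonic bundles}, Algebr. Geom. 4 (2017).

\bibitem[Don85]{Don} S. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).

\bibitem[Fee17]{Fee} P. Feehan, \emph{Energy gap for Yang-Mills connections, II}, Adv. Math. 312 (2017).

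\bibitem[FO25]{FO} X. Fu and W. Ou, \emph{Orbifold Bogomolov-Gieseker inequalities on compact K\"ahler varieties}, arXiv:2511.03530.

\bibitem[Gau77]{Gau} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977).

\bibitem[GR56]{GR} H. Grauert and R. Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. 65 (1956).

\bibitem[GKK10]{GKK} D. Greb, S. Kebekus and S. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov-Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010).

\bibitem[GKP16]{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[GP26]{GP} H. Guenancia and M. P\u{a}un, \emph{A complex analytic approach to orbifold Chern classes on singular varieties and its applications}, arXiv:2601.08627.

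\bibitem[GPSS23]{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem[HKW77]{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977).

\bibitem[JL26]{JL} T. Jiang and J. Li, \emph{Parabolic Bogomolov-Gieseker inequality and pluriharmonic metrics on regular parabolic Higgs sheaves over compact K\"ahler manifolds}, arXiv:2608.23787.

\bibitem[JY93]{JY} J. Jost and S.-T. Yau, \emph{A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry}, Acta Math. 170 (1993).

\bibitem[KO25]{KO} J. Koll\'ar and W. Ou, \emph{Orbifold modifications of complex analytic spaces}, arXiv:2512.20708.

\bibitem[LNZ19]{LNZ} C. Li, Y. Nie and X. Zhang, \emph{Numerically flat holomorphic bundles over non K\"ahler manifolds}, arXiv:1901.04680.

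\bibitem[LY87]{LY} J. Li and S.-T. Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[L\"ub82]{Lub} M. L\"ubke, \emph{Chernklassen von Hermite-Einstein-Vektorb\"undeln}, Math. Ann. 260 (1982).

\bibitem[Ou25]{Ou} W. Ou, \emph{Orbifold Chern classes and Bogomolov-Gieseker inequalities}, arXiv:2512.22273.

\bibitem[Pan25]{Pan} C.-M. Pan, \emph{Gauduchon metrics and Hermite-Einstein metrics on non-K\"ahler varieties}, arXiv:2503.02759.

\bibitem[PZZ19]{PZZ} C. Pan, C. Zhang and X. Zhang, \emph{Projectively flat bundles and semi-stable Higgs bundles}, arXiv:1911.03593.

\bibitem[PRT25]{PRT} M. Pavel, J. Ross and M. Toma, \emph{Generalized Bogomolov inequalities}, preprint, 2025.

\bibitem[Sim88]{Sim} C. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

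\bibitem[Tim98]{Tim} V. Timorin, \emph{Mixed Hodge-Riemann bilinear relations in a linear context}, Funct. Anal. Appl. 32 (1998).

\bibitem[UY86]{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).

\bibitem[Ver05]{Ver} M. Verbitsky, \emph{Stable bundles on positive principal elliptic fibrations}, Math. Res. Lett. 12 (2005).

\bibitem[ZZ26]{ZZ} C. Zhang and X. Zhang, \emph{The sharp generalized Bogomolov inequality}, arXiv:2610.24987.

\bibitem[ZZZ21]{ZZZ21} C. Zhang, P. Zhang and X. Zhang, \emph{Higgs bundles over non-compact Gauduchon manifolds}, Trans. Amer. Math. Soc. 374 (2021), arXiv:1804.08994.

\bibitem[ZZZ25]{ZZZ25} C. Zhang, S. Zhang and X. Zhang, \emph{The Miyaoka-Yau inequality for minimal K\"ahler klt spaces}, arXiv:2503.13365.

\bibitem[ZZZ26]{ZZZ26} C. Zhang, S. Zhang and X. Zhang, \emph{Non-abelian Hodge correspondence over singular K\"ahler spaces}, arXiv:2601.13071.

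\end{thebibliography}

\end{document}
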